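# How Many Conservation Laws Survive the Breaking of Integrability: An Exact Count for the Salerno Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computed Lyapunov spectra suggest that the Salerno lattice retains only two conservation laws away from its Ablowitz–Ladik limit, although the evidence is inconclusive for the smallest lattices. We prove this count for every periodic lattice of $N\ge3$ sites and all nonzero values of the two nonlinear coefficients: every real-analytic first integral is functionally dependent on the energy and the norm. Under the same assumptions, we construct an invariant set of positive entropy that carries exactly $N-2$ positive Lyapunov exponents and two pairs of zero ones. We also show that all exponents vanish on a set of positive volume, so the spectrum of a single orbit can overcount the conservation laws. The proof assembles the lattice one site at a time, starting from an explicit homoclinic solution of a dimer.

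## I. Introduction

Nonlinear lattices of Schrödinger type describe waveguide arrays, condensates in optical lattices and many other systems in which energy can localize [1]. Their long-time behavior depends on their conservation laws, which decide how much of phase space an orbit may visit. Integrable lattices have as many such laws as degrees of freedom, and what remains of them under perturbation continues to be actively studied [2,3].

The Salerno model [4] is a standard setting for this question, since it joins the integrable Ablowitz–Ladik (AL) lattice [5] to the discrete nonlinear Schrödinger (DNLS) equation. Mithun, Maluckov, Mančić, Khare and Kevrekidis [6] found numerically that two AL integrals fluctuate under very small perturbations, and proposed counting the surviving integrals through the zeros of the Lyapunov spectrum. Their spectra indicated two integrals for $N=5$ and $N=10$ sites, but were largely inconclusive for $N=3$ and $N=4$. Machine-learning methods for counting integrals have since been developed [7]. Such computations cannot exclude an unknown integral.

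Analytical work on these lattices includes a multiscale obstruction to the integrability of the DNLS equation [8] and a criterion for the destruction of traveling AL breathers [9]. Melnikov theory has been applied to small perturbations of the AL lattice [10] and to DNLS dimers weakly coupled to further oscillators [11]. The latter works are the closest in spirit to ours, but they treat some couplings as small. For oscillator chains with polynomial potentials, integrals have been excluded by Ziglin's method [12]. We know of no earlier determination of the number of analytic integrals of the uniform Salerno ring.

Here we determine that number for every $N\ge3$, with no smallness or genericity condition on the coefficients. Chaos alone would not suffice, because a chaotic system with many degrees of freedom can have further integrals. We therefore construct an invariant torus whose stable and unstable manifolds meet as transversally as the two known integrals permit. The small parameters are ratios of neighboring amplitudes, which we are free to choose.

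That transversality obstructs analytic integrals is an idea of Moser [13], extended to tori by Cresson [14]. That it combines with twist to produce hyperbolicity is the transversality–torsion phenomenon [15]. We prove the versions that we need. Our main contribution is the construction that verifies their hypotheses in the Salerno model.

Section II introduces the model and states the result. Section III constructs the torus and counts the conservation laws. Section IV treats the Lyapunov spectrum, and Section V discusses what remains open.

## II. Model description

We consider

$$
i\dot\psi_n=(1+\mu|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})+\gamma|\psi_n|^2\psi_n,\qquad \psi_{n+N}=\psi_n. \tag{1}
$$

The AL lattice corresponds to $\gamma=0$ and the DNLS equation to $\mu=0$. For $\mu\ne0$, set $g=\gamma/\mu$. Equation (1) conserves the polynomials

$$
\mathcal E=\sum_n\left(g|\psi_n|^2+2\operatorname{Re}\bar\psi_n\psi_{n+1}\right),\qquad \mathcal P=\prod_n(1+\mu|\psi_n|^2).
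$$

The norm and energy of Ref. [6] are $\mathcal A=\mu^{-1}\ln|\mathcal P|$ and $\mathcal H=\mathcal E-g\mathcal A$.

**Theorem.** *Let $N\ge3$, and let $\mu,\gamma$ be nonzero real numbers.*

*(i) Every real-analytic first integral $F:\mathbb C^N\to\mathbb R$ of Eq. (1) satisfies $dF\wedge d\mathcal E\wedge d\mathcal P\equiv0$.*

*(ii) There is a compact invariant set of positive topological entropy on which every ergodic invariant measure has exactly $N-2$ positive, $N-2$ negative and four zero Lyapunov exponents.*

*(iii) All $2N$ exponents vanish for a set of initial data of positive Lebesgue measure.*

Thus there are exactly two independent analytic integrals. For $\mu\ne0$, the ring is analytically integrable only when $\gamma=0$ or $N\le2$.

*Large amplitudes.* Take $\delta$ with the sign of $\mu$ and write $\psi_n(t)=e^{igt}z_n(t/\delta)/\sqrt{\mu\delta}$. Then

$$
i\dot z_n=(\delta+|z_n|^2)\frac{\partial K}{\partial\bar z_n},\qquad
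K=g\sum_{n=1}^N|z_n|^2+2\operatorname{Re}\Big(\sum_{n=1}^{N-1}\bar z_nz_{n+1}\pm\bar z_Nz_1\Big), \tag{2}
$$

with the plus sign. Replacing $z_n$ by $(-1)^nz_n$ and reversing time changes $g$ to $-g$ and multiplies the last bond by $(-1)^N$. We therefore assume $g>0$ and allow both signs in Eq. (2).

The substitution $z_n=(e^{I_n}-\delta)^{1/2}e^{-i\theta_n}$ gives the canonical equations $\dot\theta_n=\partial K/\partial I_n$, $\dot I_n=-\partial K/\partial\theta_n$. The integral $A=\sum I_n$ generates the rotations $z\mapsto e^{-i\vartheta}z$. The functions $K$ and $e^A$ are constant multiples of $\mathcal E$ and $\mathcal P$.

Fixing $A=a$ and using the angles $\theta_n-\theta_N$ gives the *reduced ring*, with $N-1$ degrees of freedom. It depends analytically on $(a,\delta)$, including at $\delta=0$.

*Invariant tori.* Let $H$ be an analytic Hamiltonian with $m+1$ degrees of freedom. By a *whiskered torus* we mean a set $\mathcal T=\{J=0,\ u=s=0\}$ in an analytic canonical chart $(\varphi,J,u,s)\in\mathbb T^m\times\mathbb R^m\times\mathbb R^2$ in which

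$$
H=h+\omega\cdot J+\lambda us+\tfrac12BJ\cdot J+R. \tag{3}
$$

We require that $\omega$ be Diophantine, that $\lambda>0$, and that $B$ be positive definite. The remainder $R$ must be a sum of analytic multiples of

$$
J_iJ_jJ_k,\quad J_iJ_ju,\quad J_iJ_js,\quad J_ius,\quad u^2s^2. \tag{4}
$$

The whiskers $W^u$ and $W^s$ are the continuations by the flow of $\{J=0,s=0\}$ and $\{J=0,u=0\}$. A homoclinic orbit is *transverse* if the whiskers meet transversally along it within the energy level. Equivalently, their only common tangent direction is that of the flow.

We use the hyperbolic KAM theorem [16], in the normal form due to Eliasson [17]:

> If $H_\epsilon$ is jointly analytic in the phase variables and in finitely many parameters $\epsilon$, and $H_0$ has a whiskered torus, then for small $\epsilon$ so does $H_\epsilon$, with the same $\omega$. The chart $\Psi_\epsilon$, defined on a fixed domain, and the quantities $h,\lambda,B$ depend analytically on $\epsilon$.

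Eliasson's form allows $B$ to depend on $\varphi$; one averaging step removes this dependence. With $(u,s)$ omitted, the statement is Kolmogorov's theorem, and we call the torus *maximal*.

Write $D=\omega\cdot\partial_\varphi$, and let $\langle\cdot\rangle_\epsilon$ denote the average over $\mathcal T_\epsilon$, with $\langle\cdot\rangle=\langle\cdot\rangle_0$. If $H_\epsilon=H_0+\epsilon V+O(\epsilon^2)$, the first-order displacement of the torus solves

$$
\begin{aligned}
DJ^{(1)}&=-V_\varphi,& D\varphi^{(1)}&=BJ^{(1)}+V_J,\\
(D-\lambda)u^{(1)}&=V_s,& (D+\lambda)s^{(1)}&=-V_u.
\end{aligned} \tag{5}
$$

## III. Determination of the Conservation Laws

### A. Attaching one site

We first set $\delta=0$ and study the open chains

$$
K_n=g\sum_{k=1}^n|z_k|^2+2\operatorname{Re}\sum_{k=1}^{n-1}\bar z_kz_{k+1}.
$$

A further site contributes $g|z_{n+1}|^2+2\operatorname{Re}(\bar z_{n+1}\phi)$. The choice $\phi(z)=z_n$ lengthens the chain, while $\phi(z)=z_n\pm z_1$ closes the ring.

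Put $\theta=\theta_{n+1}$ and $y_k=e^{i\theta}z_k$ for $k\le n$. Write $A=\sum_{k\le n}I_k$, $a=A+I_{n+1}$ and $\epsilon=e^{a/2}$. The change to $(y,\theta,a)$ is canonical, and

$$
z_k=e^{-i\theta}y_k,\qquad z_{n+1}=\epsilon e^{-A/2}e^{-i\theta}.
$$

The enlarged Hamiltonian is exactly

$$
G_\epsilon(y)=K_n(y)+\epsilon V+\epsilon^2ge^{-A},\qquad V=2e^{-A/2}\operatorname{Re}\phi(y). \tag{6}
$$

Since $\partial_a=\frac\epsilon2\partial_\epsilon$, the new phase obeys

$$
\dot\theta=\epsilon b,\qquad b=\tfrac12V+\epsilon ge^{-A}. \tag{7}
$$

The reduced system with $n+1$ sites is thus a regular perturbation of the unreduced chain with $n$ sites.

Suppose that $K_n$ has a rotation-invariant whiskered torus $\mathcal T$, on which $A=A_0$. By rotation invariance, $V$ and all the $y_k$ have zero mean on $\mathcal T$. We need two quantities associated with this torus.

*The new frequency.* By Eq. (7), the mean of $\dot\theta$ over $\mathcal T_\epsilon$ is

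$$
\nu=c\,\epsilon^2+O(\epsilon^3),\qquad c=ge^{-A_0}+\chi,\qquad \chi=\tfrac12\partial_\epsilon\langle V\rangle_\epsilon\big|_{\epsilon=0}. \tag{8}
$$

Equation (5) and integration by parts give $\langle V_\varphi\cdot\varphi^{(1)}\rangle=\langle J^{(1)}\cdot(BJ^{(1)}+V_J)\rangle$. Hence

$$
2\chi=\langle BJ^{(1)}\cdot J^{(1)}+2V_J\cdot J^{(1)}\rangle+\langle V_uu^{(1)}+V_ss^{(1)}\rangle. \tag{9}
$$

Completing the square, and bounding $(D\pm\lambda)^{-1}$ by $1/\lambda$ in the supremum norm, we obtain

$$
\chi\ge-\tfrac12\langle B^{-1}V_J\cdot V_J\rangle-\lambda^{-1}\sup_{\mathcal T}|V_u|\,\sup_{\mathcal T}|V_s|. \tag{10}
$$

*The Melnikov integral.* Let $y(t)$ be homoclinic to $\mathcal T$, and let $f$ be a smooth function with $\langle f\rangle=0$. Since $\omega$ is Diophantine, there is a smooth function $U$ on phase space with $\dot U=f$ on $\mathcal T$. Define

$$
M(f)=\int_{-\infty}^{\infty}(f-\dot U)(y(t))\,dt. \tag{11}
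$$

The integrand decays exponentially. Two choices of $U$ differ by a constant on $\mathcal T$, so they give the same value. The functional $M$ is linear and annihilates time derivatives. Rotating the orbit by $e^{-i\vartheta}$ multiplies each $M(y_k)$ by $e^{-i\vartheta}$.

We call a homoclinic orbit *nondegenerate* if the vector fields of $K_n$ and $A$ form a basis of $TW^u\cap TW^s$ along it.

**Lemma.** *Let $y$ be nondegenerate with $M(\phi)\ne0$, and rotate it so that $M(\phi)$ is real. For small $\epsilon>0$, the torus $\mathcal T_\epsilon$ of $G_\epsilon$ has a transverse homoclinic orbit $y_\epsilon$, which tends to $y$ as $\epsilon\to0$.*

*Proof.* Near $y(0)$, choose coordinates $(G_\epsilon,A,w)$ with $w\in\mathbb R^{2n-2}$. By nondegeneracy, the map $(y^u,y^s)\mapsto w(y^u)-w(y^s)$ on $W^u_\epsilon\times W^s_\epsilon$ is a submersion at $\epsilon=0$. Its zero set is therefore a surface depending analytically on $\epsilon$. We parametrize it by $(\vartheta,t)$, with $y^u=y^s=e^{-i\vartheta}y(t)$ at $\epsilon=0$.

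The whiskers have equal energy, so they meet exactly where $A(y^u)=A(y^s)$ on this surface. Along the perturbed flow, $\dot A=-\epsilon\partial_\vartheta V$, where $\partial_\vartheta$ is the derivative along rotations. On both local whiskers, the first variation of $A$ is given by the single function $U=\partial_\epsilon(A\circ\Psi_\epsilon)|_{\epsilon=0}\circ\Psi_0^{-1}$, and $\dot U=-\partial_\vartheta V$ on $\mathcal T$. Integrating from the two ends of the orbit gives

$$
A(y^u)-A(y^s)=2\epsilon e^{-A_0/2}M(\phi)\sin\vartheta+O(\epsilon^2).
$$

After division by $\epsilon$, the simple zero at $\vartheta=0$ persists. A common tangent vector of the whiskers must be tangent to the surface and annihilate the differential of this difference. Such vectors form a line, which proves transversality. ∎

We now prove the following two statements for all $n\ge2$ by induction.

- **(a)** $K_n$ has a rotation-invariant whiskered torus, with $c>0$ for $\phi=z_n$.
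- **(b)** This torus has two nondegenerate homoclinic orbits. On each, $M(z_n)\ne0$, and their two vectors $(M(z_1),M(z_n))$ are linearly independent over $\mathbb C$.

The independence in (b) will prevent the two neighbors of the last site from canceling each other when the ring is closed.

### B. The dimer

For $n=2$, introduce canonical variables by $\theta_{1,2}=\Theta\pm q/2$ and $I_{1,2}=A/2\pm p$. Then

$$
K_2=2e^{A/2}(g\cosh p+\cos q),\qquad V=2e^{-A/4-p/2}\cos(\Theta-q/2).
$$

Near a nondegenerate saddle, an analytic planar Hamiltonian is a function of $us$ in suitable analytic canonical coordinates [18]. Applied to $(q,p)$, this shows that the circle $A=p=q=0$ is a whiskered torus, with

$$
\omega=1+g,\qquad B=\omega/2,\qquad \lambda=2\sqrt g.
$$

Along $\Theta=\omega t$, the linearized equations read

$$
\dot A^{(1)}=2\sin\Theta,\qquad \dot q^{(1)}=2gp^{(1)}-\cos\Theta,\qquad \dot p^{(1)}=2q^{(1)}-\sin\Theta,
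$$

with $\langle A^{(1)}\rangle=0$. Their periodic solution is

$$
A^{(1)}=-\frac{2\cos\Theta}{\omega},\qquad q^{(1)}=\frac{(g-1)\sin\Theta}{\omega^2+4g},\qquad p^{(1)}=\frac{(g+3)\cos\Theta}{\omega^2+4g}.
$$

Equations (8) and (9) give

$$
c=g+\frac1\omega-\frac1{\omega^2+4g}>0,
$$

which proves (a).

For (b), put $\kappa=\arctan\sqrt g$ and $\xi=\sqrt g\,t-i\kappa/2$. A homoclinic solution is

$$
z_1=e^{-i\omega t}\coth\xi,\qquad z_2=e^{-i\omega t}\tanh\xi. \tag{12}
$$

Indeed, both $w=\tanh\xi$ and $w=\coth\xi$ satisfy

$$
\dot w=\sqrt g(1-w^2),\qquad \bar w=\frac{w+i\sqrt g}{1+i\sqrt g\,w}.
$$

These imply $i\dot w+\omega w=|w|^2(gw+1/w)$, which is the equation of motion. Exchanging the sites gives a second solution. Both are nondegenerate, since the whiskers are two-dimensional and $z_1/z_2$ varies along the flow.

Take $U=iz_k/\omega$ in Eq. (11) and set $r=\omega/\sqrt g$. We use

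$$
\int_{\mathbb R}e^{-irx}\operatorname{sech}^2(x-i\eta)\,dx=\frac{\pi re^{r\eta}}{\sinh(\pi r/2)},\qquad|\eta|<\frac\pi2,
$$

with $\eta=\kappa/2$ for $z_2$ and $\eta=(\kappa-\pi)/2$ for $z_1$. The result is

$$
M(z_2)=-\frac{i\pi e^{r\kappa/2}}{\sqrt g\,\sinh(\pi r/2)},\qquad M(z_1)=e^{-\pi r/2}M(z_2). \tag{13}
$$

The two vectors in (b) are nonzero multiples of $(e^{-\pi r/2},1)$ and $(1,e^{-\pi r/2})$. They are independent for every $g>0$.

### C. From $n$ to $n+1$ sites

Assume (a) and (b) for $K_n$, and take $\phi=y_n$. We show that $\mathcal T'=\mathcal T_\epsilon\times\{\theta\in\mathbb T\}$ has the same properties for suitable small $\epsilon$. Primes label quantities of the longer chain.

*Normal form.* Pull back $\sum_{k\le n}I_k\,d(\theta_k-\theta)$ by $\Psi_\epsilon$, treating $a$ as a variable. Since each chart is symplectic, the result is, up to an exact form,

$$
(J+J_*(a))\cdot d\varphi+s\,du+\sigma\,da.
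$$

The function $\sigma$ is analytic in $(\varphi,J,u,s,\epsilon)$ and divisible by $\epsilon$, because $\partial_a=\frac\epsilon2\partial_\epsilon$. Adding $a\,d\theta$ shows that

$$
(\varphi,\ J+J_*(a)),\qquad(\tilde\theta,\ a),\qquad(u,s),\qquad\text{where }\tilde\theta=\theta-\sigma,
$$

are canonical pairs for the longer chain. With $\ell(a)=h(a)-\omega\cdot J_*(a)$, its Hamiltonian is

$$
K_{n+1}=\ell(a)+\omega\cdot(J+J_*(a))+\lambda(a)us+\tfrac12B(a)J\cdot J+R.
$$

On $\mathcal T'$ the angle $\tilde\theta$ rotates at the rate $\partial_a\ell$, which must equal $\nu$.

Expanding about a fixed value $a_0$ gives the form (3)–(4), with frequency vector $(\omega,\nu)$. The quadratic form in the actions, written in terms of $J$ and $a-a_0$, is

$$
BJ\cdot J+(\partial_a\nu)(a-a_0)^2. \tag{14}
$$

It is positive definite, since $\partial_a\nu=c\epsilon^2+O(\epsilon^3)$.

*Choice of $\epsilon$.* Let $|k\cdot\omega|\ge2C|k|^{-\tau}$ for nonzero $k\in\mathbb Z^{n-1}$, with $\tau\ge1$, and fix $\tau_1>\tau+n-1$. We require

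$$
|k\cdot\omega-\nu|\ge C|k|^{-\tau_1}\qquad(k\ne0). \tag{15}
$$

For $0<\nu<\eta$, this can fail only when $|k|>(C/\eta)^{1/\tau}$. The excluded values of $\nu$ therefore have measure $O(\eta^{(\tau_1-n+1)/\tau})=o(\eta)$. Moreover, $(\omega,\nu)$ is Diophantine for almost every $\nu$, by the Borel–Cantelli lemma.

By Eq. (8), both conditions hold along some sequence $\epsilon\to0$. We take all limits below along this sequence, on which $\mathcal T'$ is a rotation-invariant whiskered torus.

*Positivity of $c'$.* The perturbation for the next attachment is

$$
V'=2e^{-a/2}\operatorname{Re}z_{n+1}=2e^{-A(y)/2}\cos(\tilde\theta+\sigma).
$$

It is analytic in $(\varphi,\tilde\theta,J,u,s,\epsilon)$, including at $\epsilon=0$. Its derivatives in $J,u,s$ are thus bounded, and its derivative in $a$ at fixed $J$ is $O(\epsilon)$. By Eq. (14), the quadratic expression in Eq. (10) becomes

$$
B^{-1}V'_J\cdot V'_J+\frac{(\partial_aV')^2}{\partial_a\nu}=O(1).
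$$

Since $\lambda$ stays away from zero, $\chi'$ is bounded below. Consequently $c'=g\epsilon^{-2}+\chi'>0$ for small $\epsilon$, which proves (a).

*The new Melnikov integrals.* Rotate each of the two homoclinic orbits so that $M(y_n)$ is real. This preserves the independence in (b). The Lemma gives two transverse orbits $y_\epsilon$, which we lift with $\theta(0)=0$. The whiskers of $\mathcal T'$ are those of $\mathcal T_\epsilon$ times the $\theta$ circle, so the lifts are nondegenerate.

Let $f_\epsilon(y)$ converge to $f_0$ with all derivatives on compact sets. We claim that

$$
\langle e^{-i\sigma}f_\epsilon\rangle_\epsilon=0\quad\text{implies}\quad M'(e^{-i\theta}f_\epsilon)\to M(f_0). \tag{16}
$$

To see this, seek a primitive of the form $e^{-i\theta}U_\epsilon(y)$. On the torus it must satisfy

$$
(D-i\nu)(e^{-i\sigma}U_\epsilon)=e^{-i\sigma}f_\epsilon.
$$

The right side has zero mean, and we choose the solution for which $e^{-i\sigma}U_\epsilon$ has zero mean. By Eq. (15), $U_\epsilon$ converges with all derivatives to a solution of $DU_0=f_0$. Extend it off the torus using $\Psi_\epsilon$ and a fixed cutoff. Then

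$$
M'(e^{-i\theta}f_\epsilon)=\int_{\mathbb R}e^{-i\theta(t)}\big(f_\epsilon-\dot U_\epsilon+i\epsilon bU_\epsilon\big)(y_\epsilon(t))\,dt.
$$

The bracket vanishes on $\mathcal T_\epsilon$ and is uniformly Lipschitz on compact sets. The orbits approach $\mathcal T_\epsilon$ at a uniform exponential rate, and $\theta(t)=O(\epsilon|t|)$. Dominated convergence proves Eq. (16).

We apply it twice. First take $f_\epsilon=\epsilon e^{-A/2}-\alpha_\epsilon b$, with the constant $\alpha_\epsilon$ chosen to meet the hypothesis of Eq. (16). On the torus $\epsilon b=\nu+D\sigma$, so

$$
\langle e^{-i\sigma}b\rangle_\epsilon=\frac\nu\epsilon\langle e^{-i\sigma}\rangle_\epsilon=c\epsilon+O(\epsilon^2).
$$

Hence $\alpha_\epsilon\to e^{-A_0/2}/c$. The function $e^{-i\theta}b$ is the time derivative of $ie^{-i\theta}/\epsilon$, so $M'$ annihilates it. It follows that

$$
M'(z_{n+1})\to-\frac{e^{-A_0}}{c}\,M(y_n)\ne0. \tag{17}
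$$

Next take $f_\epsilon=y_1-\beta_\epsilon\epsilon e^{-A/2}$, with $\beta_\epsilon$ chosen in the same way. The average $\langle e^{-i\sigma}y_1\rangle_\epsilon$ is analytic in $\epsilon$ and vanishes at $\epsilon=0$, so $\beta_\epsilon$ is bounded. Therefore

$$
M'(z_1)-\beta_\epsilon M'(z_{n+1})\to M(y_1). \tag{18}
$$

The constant $\beta_\epsilon$ depends only on the torus and is the same for both orbits. By Eqs. (17) and (18), the determinant of the two new vectors tends to $-e^{-A_0}/c$ times that of the old ones. Fixing a sufficiently small $\epsilon$ in our sequence proves (b) and completes the induction.

### D. Closing the ring

Take $n=N-1$ and $\phi=y_n\pm y_1$. By (b), $M(\phi)\ne0$ on at least one of the two orbits. For sufficiently negative $a$, the Lemma then gives a whiskered torus of the reduced ring with a transverse homoclinic orbit, at $\delta=0$.

The torus persists under small changes of $(a,\delta)$ by the KAM theorem, and the homoclinic orbit persists by transversality. We fix a small $\delta\ne0$ with the sign of $\mu$, which returns us to Eq. (1).

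The energy can also be varied. Let $H$ be the reduced Hamiltonian and apply the KAM theorem to $(1+\eta)H$. Equation (5) gives $J^{(1)}=-B^{-1}\omega$, so the value of $H$ on the torus has $\eta$-derivative $-\omega\cdot B^{-1}\omega\ne0$. We have proved the following.

> For all $(a,h)$ in a nonempty open set, the energy level $\{H=h\}$ of the reduced ring contains a whiskered torus of dimension $m=N-2$ with a transverse homoclinic orbit. Its chart depends analytically on $(a,h)$.

### E. Proof of part (i)

Write $\varphi=(\varphi_1,\hat\varphi)$ and $J=(J_1,\hat J)$. Solving $H=h$ for $J_1$ near the torus gives $J_1=-\hat\omega\cdot\hat J/\omega_1+O(|us|+|\hat J|^2)$, and hence

$$
-\omega_1J_1=\hat\omega\cdot\hat J+\lambda us+\tfrac12\hat B\hat J\cdot\hat J+\hat R.
$$

The matrix $\hat B$ represents the restriction of $B$ to $\omega\cdot J=0$, so it is positive definite. The remainder again has the form (4). After a change of time, the motion on the energy level obeys $\dot\varphi_1=\omega_1$ and

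$$
\begin{aligned}
\dot{\hat\varphi}&=\hat\omega+\hat B\hat J+\hat R_{\hat J},&\dot{\hat J}&=-\hat R_{\hat\varphi},\\
\dot u&=\lambda u+\hat R_s,&\dot s&=-\lambda s-\hat R_u.
\end{aligned} \tag{19}
$$

For $N=3$, the variables $\hat\varphi,\hat J$ are absent.

*Rotation-invariant integrals.* Such an integral $F$ descends to the reduced ring. It is constant on the torus, and hence on both whiskers. Subtract this constant, and suppose that $F$ does not vanish identically on the energy level near the torus. Its lowest-order terms in $(\hat J,s)$ are then

$$
\sum_{|\alpha|+j=d}F_{\alpha j}(\varphi,u)\,\hat J^\alpha s^j,\qquad d\ge1,
$$

with some coefficient not identically zero.

By Eq. (4), the terms of Eq. (19) containing $\hat B$ or $\hat R$ raise the degree in $(\hat J,s)$. The degree $d$ part of $\dot F=0$ is therefore

$$
(D+\lambda u\partial_u-j\lambda)F_{\alpha j}=0.
$$

A term $e^{ik\cdot\varphi}u^l$ solves this equation only if $k=0$ and $l=j$. Thus $F_{\alpha j}=C_{\alpha j}u^j$ for some constants $C_{\alpha j}$.

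Choose a point of the homoclinic orbit on the local unstable whisker, where $u=u_0\ne0$. By transversality, the restriction of $(\hat J,s)$ to $W^s$ is a submersion at this point. Since $F$ vanishes on $W^s$, the polynomial $\sum C_{\alpha j}u_0^j\hat J^\alpha s^j$ must vanish identically. This is a contradiction.

Hence $F$ is constant on the energy level near the torus. Varying $(a,h)$ gives $dF\wedge d\mathcal E\wedge d\mathcal P=0$ on an open set. By analyticity, the identity holds on $\mathbb C^N$.

*General integrals.* It remains to show that every analytic integral is rotation invariant. Each component

$$
F_j(\psi)=\frac1{2\pi}\int_0^{2\pi}e^{-ij\vartheta}F(e^{i\vartheta}\psi)\,d\vartheta
$$

is analytic and conserved. Suppose that $F_j\not\equiv0$ for some $j\ne0$, and let $P$ be its lowest-order homogeneous Taylor term at the origin.

Let $v_0,\dots,v_{N-1}$ be the discrete Fourier amplitudes of $\psi$, with linear frequencies $\Omega_k=2\cos(2\pi k/N)$. Put $Q_0=\sum|v_k|^2$ and $Q_1=\sum\Omega_k|v_k|^2$. Applying the previous case to $|F_j|^2$ and retaining the lowest order gives

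$$
d|P|^2\wedge dQ_0\wedge dQ_1=0.
$$

Thus $|P|^2$ is locally a function of $(Q_0,Q_1)$ wherever their differentials are independent. In particular, it does not depend on the phases of the $v_k$.

A trigonometric polynomial of constant modulus has a single harmonic. Therefore $P$ equals $\exp(i\sum l_k\arg v_k)$ times a polynomial in the $|v_k|$, where $\sum l_k=j$. Since the linearized flow conserves $P$, we also have $\sum l_k\Omega_k=0$. As $j\Omega_0\ne0$, some $k\ne0$ has $l_k\ne0$, and $P$ vanishes on $\{v_k=0\}$.

Because $N\ge3$, there is a further index $k'\notin\{0,k\}$, and $\Omega_{k'}\ne\Omega_0$. At a point where $v_k=0$ and $v_0v_{k'}\ne0$, the restriction of $(Q_0,Q_1)$ to $\{v_k=0\}$ is a submersion. Hence $|P|^2$ vanishes on a full neighborhood of that point, contradicting $P\not\equiv0$. This proves part (i). ∎

## IV. Lyapunov Spectrum and the Number of Zero Exponents

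### A. Proof of part (ii)

We construct orbits that alternate between the homoclinic excursion and long passages near the torus. Following Shilnikov [19], we describe each passage by a boundary value problem.

Fix a small $\rho>0$. In the section $\varphi_1=0$ of the energy level, choose points $x^+$ and $x^-$ of the homoclinic orbit on the local stable and unstable whiskers, respectively, with

$$
0<|s(x^+)|,\ |u(x^-)|<\rho/4.
$$

For large $T\in(2\pi/|\omega_1|)\mathbb N$, prescribe $(\hat\varphi,s)$ at time $0$ and $(\hat\varphi,u)$ at time $T$. These data range over fixed small complex neighborhoods of their values at $x^+$ and $x^-$. Lift the angles so that

$$
\Delta=\hat\varphi(T)-\hat\varphi(0)-\hat\omega T
$$

is bounded independently of $T$, and fix $C_0>3\sup|\hat B^{-1}\Delta|$.

Consider the ball, in the corresponding weighted supremum norm, of continuous complex paths on $[0,T]$ satisfying

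$$
\begin{aligned}
|\hat J|&<C_0/T,& |\hat\varphi-\hat\varphi(0)-\hat\omega t-t\Delta/T|&<\rho,\\
|s|&<\rho e^{-\lambda t/2}+T^{-3/2},& |u|&<\rho e^{-\lambda(T-t)/2}+T^{-3/2}.
\end{aligned} \tag{20}
$$

Here $\hat\varphi(0)$ denotes the prescribed value. On this ball $\int_0^T(|u|+|s|)\,dt=O(1)$, while $\sup|us|$ and $\int_0^T|us|\,dt$ are $O(T^{-3/2})$. Equation (4) then gives

$$
\int_0^T|\hat R_{\hat\varphi}|\,dt=O(T^{-2}),\qquad\int_0^T|\hat R_{\hat J}|\,dt=O(T^{-1}),
$$

$$
\hat R_s=O(T^{-2}+T^{-1}|u|),\qquad\hat R_u=O(T^{-2}+T^{-1}|s|).
$$

Insert a path from the ball into the remainder terms of Eq. (19), and solve the resulting linear boundary value problem. Its solution satisfies

$$
\begin{aligned}
\hat J&=\hat B^{-1}\Delta/T+O(T^{-2}),\\
\hat\varphi&=\hat\varphi(0)+\hat\omega t+t\Delta/T+O(T^{-1}),\\
s&=s(0)e^{-\lambda t}+O(T^{-2}+T^{-1}e^{-\lambda t/2}),
\end{aligned}
$$

with the symmetric estimate for $u$.

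For large $T$, this holomorphic operation maps the ball into the concentric ball of half the radius. By the Earle–Hamilton theorem [20], its iterates converge to a unique fixed point. The fixed point solves Eq. (19), depends holomorphically on the data, and is real for real data. By Eq. (20) and Cauchy's estimates, the remaining boundary values

$$
\hat J(0),\quad u(0),\quad\hat J(T),\quad s(T)
$$

are $O(1/T)$ in the $C^1$ norm, as functions of the data on smaller neighborhoods.

Let $\Pi$ be the section map along the homoclinic excursion from $x^-$ to $x^+$. Transversality says that

$$
X=(\hat J,s),\qquad Y=(\hat J,u)\circ\Pi
$$

are coordinates near $x^-$, with $X,Y\in\mathbb R^m$. An excursion followed by a passage of length $T$ takes $(X_j,Y_j)$ to $(X_{j+1},Y_{j+1})$ whenever

$$
(Y_j,X_{j+1})=\mathcal F_T(X_j,Y_j,X_{j+1},Y_{j+1}),\qquad\|\mathcal F_T\|_{C^1}=O(1/T). \tag{21}
$$

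Here $\mathcal F_T$ collects the four boundary values above. This relation has dimension $2m$, so it describes an open piece of the graph of the return map.

Fix a large $T$. For each sequence of passage times in $\{T,2T\}^{\mathbb Z}$, Eq. (21) is the fixed-point equation of a contraction on a small ball of bounded sequences. It therefore determines an orbit.

Different sequences give different initial points. Indeed, halfway through a passage of length $2T$, both $u$ and $s$ are $O(T^{-3/2})$. A passage of length $T$, by contrast, begins with $s$ near $s(x^+)$ and ends with $u$ near $u(x^-)$. A point thus determines both its next and its previous passage time. We obtain a compact set on which the return map is conjugate to the full shift on two symbols. The return times are bounded, so the flow has positive topological entropy.

Differentiating Eq. (21) gives, for large $T$,

$$
|dY_j|+|dX_{j+1}|\le\tfrac14\big(|dX_j|+|dY_{j+1}|\big).
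$$

The cone $|dX|\le|dY|$ is therefore forward invariant, and in it $|dY|$ at least triples at each return. The opposite cone has the same properties in backward time. The set is uniformly hyperbolic, with $m=N-2$ expanding and $N-2$ contracting directions.

Lift its flow orbits to $\mathbb C^N$. Over the resulting compact invariant set, the linearized flow preserves the filtration

$$
\operatorname{span}(X_K,X_A)\subset\ker dK\cap\ker dA\subset T\mathbb C^N,
$$

where $X_K$ and $X_A$ are the Hamiltonian vector fields of $K$ and $A$. The first bundle has an invariant frame, and the last quotient has the invariant coframe $dK,dA$. Each contributes two zero exponents. The middle quotient carries the $2(N-2)$ hyperbolic directions.

Returning from Eq. (2) to Eq. (1) involves only a constant rescaling of amplitudes and time, sign changes and a uniform rotation. None of these affects the count, so part (ii) follows. ∎

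### B. Proof of part (iii)

The induction for statement (a) in Section III C does not use the homoclinic orbits, and it remains valid with $(u,s)$ omitted. Start it from $K_1=ge^{I_1}$ and the circle $I_1=0$. There $\omega=B=g$ and $V=2\cos\theta_1$, so Eq. (10) gives $c\ge g>0$.

We obtain a maximal torus of $K_{N-1}$. By Kolmogorov's theorem, it persists in the reduced ring for a small fixed $\delta\ne0$ with the sign of $\mu$ and an interval of values of $a$.

An analytic Diophantine Lagrangian torus with invertible $B$ is accumulated by quasiperiodic Lagrangian tori filling a set of positive measure [21]. On each of these, the tangent bundle has an invariant frame and the normal bundle is its symplectic dual. All exponents of the reduced system therefore vanish there. The rotation direction and the integral $A$ add two further zeros. Integrating over $a$ and the overall phase proves part (iii). ∎

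## V. Conclusions & Future Challenges

We have shown that an on-site nonlinearity of any nonzero strength leaves the periodic AL lattice with exactly two independent analytic conservation laws. In particular, the former integrals monitored in Ref. [6] cannot be corrected into new globally analytic ones. The result covers $N=3$ and $N=4$, where the computations were inconclusive.

The Lyapunov pattern reported in that work, with exactly two pairs of zeros, occurs for all these sizes and coefficients. It always coexists with a set of positive volume on which the spectrum is that of a regular integrable motion. Counting zeros along one orbit can therefore overestimate the number of integrals, even with unlimited integration time.

Our argument has three limitations.

- It does not cover the DNLS endpoint $\mu=0$, where the large-amplitude limit of Eq. (2) is unavailable.
- The invariant sets lie at large amplitudes, with no estimates uniform in $N$ or $\gamma$. For $\mu<0$ they lie in the region $|\psi_n|^2>1/|\mu|$, so integrals defined only for smaller amplitudes are not excluded.
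- It does not prove chaos on a set of positive volume, or for the particular initial data used in Ref. [6].

Extending the construction to the DNLS equation and to moderate amplitudes would be natural next steps.

## References

[1] S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).

[2] M. Malishava and S. Flach, Phys. Rev. Lett. **128**, 134102 (2022).

[3] S. Vanovac, C. McCarthy, F. M. Surace and O. I. Motrunich, arXiv:2603.11712.

[4] M. Salerno, Phys. Rev. A **46**, 6856 (1992).

[5] M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976).

[6] T. Mithun, A. Maluckov, A. Mančić, A. Khare and P. G. Kevrekidis, arXiv:2210.00851.

[7] W. Zhu, H.-K. Zhang and P. G. Kevrekidis, arXiv:2303.15958; J. Adriazola, I. G. Kevrekidis, P. G. Kevrekidis and W. Zhu, arXiv:2610.23760.

[8] D. Levi, M. Petrera and C. Scimiterna, EPL **84**, 10003 (2008).

[9] A. Berger, R. S. MacKay and V. M. Rothos, Discrete Contin. Dyn. Syst. B **4**, 911 (2004).

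[10] A. Calini, N. M. Ercolani, D. W. McLaughlin and C. M. Schober, Physica D **89**, 227 (1996); Y. C. Li, Dyn. Partial Differ. Equ. **3**, 235 (2006).

[11] D. Hennig, H. Gabriel, M. F. Jørgensen, P. L. Christiansen and C. B. Clausen, Phys. Rev. E **51**, 2870 (1995); V. M. Rothos and T. Bountis, mp_arc 96-396 (1996).

[12] K. Yoshimura, papers on the nonintegrability of nonlinear lattices, RIMS Kôkyûroku **1369** and **1543** (in Japanese).

[13] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).

[14] J. Cresson, J. Differential Equations **196**, 289 (2004); see also arXiv:math/0509547.

[15] J. Cresson and C. Guillet, arXiv:math/0601701.

[16] S. M. Graff, J. Differential Equations **15**, 1 (1974); E. Zehnder, Comm. Pure Appl. Math. **29**, 49 (1976); E. Fontich, R. de la Llave and Y. Sire, arXiv:0903.0311.

[17] L. H. Eliasson, Bol. Soc. Brasil. Mat. **25**, 57 (1994); see also A. Delshams and P. Gutiérrez, J. Nonlinear Sci. **10**, 433 (2000).

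[18] J. Moser, Comm. Pure Appl. Math. **9**, 673 (1956).

[19] L. P. Shilnikov, Math. USSR Sb. **3**, 353 (1967).

[20] C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. **16**, 61 (1970).

[21] L. H. Eliasson, B. Fayad and R. Krikorian, Duke Math. J. **164**, 1733 (2015).
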